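# An elementary coupling proof of the Wasserstein bound for penalized Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penalized Langevin dynamics (PLD) samples from a log-concave density on $\mathbb R^p$ by adding to the Langevin drift a linear penalty that decreases with time. Karagulyan and Dalalyan (2020) bounded its Wasserstein-2 error for an arbitrary non-increasing penalty factor. We give a short proof of their theorem, with the constant 9 in place of 11. The proof rests on one differential inequality for two diffusions driven by the same noise. For two stationary diffusions, this inequality bounds the bias caused by the penalty. For the PLD and a stationary diffusion, it bounds the lag behind the biased target. No entropy or transportation inequality is needed, and no estimate involves the smoothness constant. With the noise removed, the same argument covers the penalized gradient flow.

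## 1 Introduction

Langevin diffusions underlie many gradient-based sampling methods. Their convergence is easy to quantify when the target is strongly log-concave, because two trajectories driven by the same noise approach each other exponentially fast. For a target that is only log-concave, one can restore this contraction with a quadratic penalty, at the price of a bias.

We consider a probability density $\pi(\theta)\propto e^{-f(\theta)}$ on $\mathbb R^p$. The potential $f$ is twice differentiable and satisfies the $(m,M)$-SCGL condition
$$
m\mathbf I_p\preceq\nabla^2f(\theta)\preceq M\mathbf I_p,\qquad \theta\in\mathbb R^p,
$$
where $m\ge0$ may be zero. To remove the bias in the long run, Karagulyan and Dalalyan (2020) let the penalty depend on time:
$$
dL_t=-\big(\nabla f(L_t)+\alpha(t)L_t\big)\,dt+\sqrt2\,dW_t,\qquad L_0=0. \tag{PLD}
$$
Here $W$ is a standard Wiener process and $\alpha:[0,\infty)\to[0,\infty)$ is the penalty factor. Their main theorem bounds the Wasserstein-2 distance between $\pi$ and the law $\nu_t$ of $L_t$, in terms of $m$, $\alpha$ and the second moment of $\pi$ only.

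Their proof, the only one we know of, has three lemmas.

1. The first bounds the distance between two penalized targets. It uses Talagrand's transportation inequality, an expansion of the Kullback–Leibler divergence and an imported moment inequality.
2. The second differentiates the second moment of the penalized target to show that it is monotone.
3. The third compares the PLD with a diffusion whose penalty is frozen, using the constant $M$ and Gronwall's lemma.

These lemmas and the contraction of the Langevin semigroup are then combined into a differential inequality for a Wasserstein distance.

We replace the transportation inequality, the entropy computation, the last two lemmas and the contraction by one elementary inequality, (4) below. The main observation is that, for two stationary diffusions, the cross term in (4) is determined by their distance and their second moments. The moment inequality is still needed, and we prove it in a few lines.

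Section 2 states the theorem and Section 3 its counterpart in optimization. Earlier work is discussed in Section 4, and Section 5 concludes. Section 6 contains the proof, except for the moment inequality, which is proved in Appendix A.

**Notation.** We write $|\cdot|$ for the Euclidean norm and $\mu_k(\nu)=\int|x|^k\,\nu(dx)$. All moments of a log-concave density are finite. The distance $W_2(\nu,\nu')$ is the minimum of $(\mathbf E|X-Y|^2)^{1/2}$ over pairs with $X\sim\nu$ and $Y\sim\nu'$. A pair attaining the minimum is an optimal coupling (Villani, 2008, Chapters 4 and 6). For $a\ge0$, the penalized target is $\pi_a(\theta)\propto e^{-f(\theta)-a|\theta|^2/2}$, so that $\pi_0=\pi$. We abbreviate $\mu_2(\pi)$ to $\mu_2$.

## 2 Error bound for penalized Langevin dynamics

**Theorem 1.** *Let $f$ satisfy the $(m,M)$-SCGL condition with $m\ge0$. Let $\alpha:[0,\infty)\to[0,\infty)$ be non-increasing and differentiable, with $m+\alpha(t)>0$ for all $t$. Put $\beta(t)=\int_0^t(m+\alpha(u))\,du$. Then, for every $t>0$,*
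$$
W_2(\nu_t,\pi)\le\sqrt{\mu_2}\,e^{-\beta(t)}+9\mu_2\bigg\{e^{-\beta(t)}\int_0^t\frac{|\alpha'(s)|\,e^{\beta(s)}}{\sqrt{m+\alpha(s)}}\,ds+\frac{\alpha(t)}{\sqrt{m+\alpha(t)}}\bigg\}. \tag{1}
$$

This is Theorem 1 of Karagulyan and Dalalyan (2020), with 9 instead of 11. Two points in their printed statement need comment.

- The factor in front of the integral is printed there as $e^{\beta(t)}$. Their proof and applications use $e^{-\beta(t)}$, and we prove this stronger form.
- The condition $\alpha\ge0$ is part of their definition of the PLD, although it is not repeated in their theorem. It cannot be dropped: for $m>0$ and $\alpha\equiv-m/2$, the right-hand side of (1) becomes negative for large $t$.

The consequences that they draw from the theorem carry over. For example, when $m=0$ and $\alpha(t)=1/(A+2t)$ with $A>0$, inequality (1) reads
$$
W_2(\nu_t,\pi)\le\frac{\sqrt{A\mu_2}+9\mu_2\big(1+\log(1+2t/A)\big)}{\sqrt{A+2t}}.
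$$

The constant $M$ enters our proof only through fact (F1) of Section 6, which says that the diffusions are well defined and have the expected invariant laws. The original paper suggests that the global Lipschitz condition on $\nabla f$ can be weakened. The proof below shows that it can be replaced by any condition ensuring (F1).

## 3 The noiseless counterpart: penalized gradient flow

Let $m=0$, and suppose that $f$ has a unique minimizer $x_*=x_0$. For $a>0$, let $x_a$ minimize $f+a|\cdot|^2/2$. The penalized gradient flow is the solution of
$$
\dot X_t=-\nabla f(X_t)-\alpha(t)X_t,\qquad X_0=0.
$$
Karagulyan and Dalalyan (2020, Theorem 2) analyze it under the assumption that, for some $\mathsf D>0$ and $\mathsf q\in[0,1]$,
$$
|x_a-x_b|\le \mathsf D\,|x_*|\,b^{-\mathsf q}\,(b-a),\qquad 0\le a<b. \tag{2}
$$
Their bound also follows from our argument.

**Proposition 1.** *Assume (2), and let $\alpha$ be positive, non-increasing and differentiable. Then*
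$$
|X_t-x_*|\le|x_*|\bigg(e^{-\beta(t)}+\mathsf D\int_0^t\frac{|\alpha'(s)|}{\alpha(s)^{\mathsf q}}\,e^{\beta(s)-\beta(t)}\,ds+\mathsf D\,\alpha(t)^{1-\mathsf q}\bigg).
$$

The proof is given at the end of Section 6.

## 4 Prior work and outlook

Two features of our proof come from Karagulyan and Dalalyan (2020): the comparison of $\nu_t$ with the moving target $\pi_{\alpha(t)}$, and the use of a fourth moment to control the bias. The bias of a fixed penalty had been bounded earlier by Dalalyan, Karagulyan and Riou-Durand (2019). In optimization, comparing a flow with a curve of regularized minimizers is a classical method (Attouch and Cominetti, 1996).

Driving two diffusions by the same noise, known as synchronous coupling, is standard; see for example Monmarché (2020). The algebraic identity used in Step 1 comes from the theory of monotone operators, where Crandall and Pazy (1969) used it to compare approximations with different regularization parameters. Here it is applied to two stationary diffusions. We do not claim the resulting inequality (5) as new, since it also follows by adding Talagrand's inequalities for $\pi_a$ and $\pi_b$. Our contribution is to derive it directly from the coupling that also controls the dynamics. Lemma 1 is a special case of the lemma of Borell (1974), and its proof uses his inclusion of sets.

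Langevin diffusions with moving targets have since been studied in Kullback–Leibler divergence by Chehab et al. (2024) and Habring and Zach (2026), and in Rényi divergence by Xin, Zhan and Zhang (2026). These analyses rely on log-Sobolev inequalities. The last of them uses a recursion over successive targets, as our Step 2 does. Boţ, Domínguez Corella and Lê (2026) study Tikhonov regularization of monotone flows on the space of probability measures.

We have not optimized the constant in (1). Any inequality $\mu_4(\nu)\le C\mu_2(\nu)^2$ valid for all log-concave $\nu$ replaces 9 by $\sqrt{C/2}$. It would be interesting to know whether Step 1 has an analogue for kinetic Langevin dynamics.

## 5 Conclusion

The error bound for the PLD follows from the monotonicity of $\nabla f$ along a synchronous coupling and from a comparison of the second and fourth moments of a log-concave law. The proof is shorter than the original one, gives a smaller constant, and treats the diffusion and the gradient flow together.

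## 6 Proof of Theorem 1

We use two textbook facts.

**(F1)** For a continuous function $b\ge0$, the equation
$$
dX_u=-\big(\nabla f(X_u)+b(u)X_u\big)\,du+\sqrt2\,dW_u \tag{3}
$$
has a unique global strong solution from any starting time and any initial value independent of the noise. The law of the solution is determined by the initial law. If $b$ equals a constant $a$, then $\pi_a$ is invariant (see, e.g., Bhattacharya, 1978).

**(F2)** Let $\nu$ have a log-concave density, and let $A,B,C$ be Borel sets such that $(x+y)/2\in C$ for all $x\in A$ and $y\in B$. Then $\nu(A)\nu(B)\le\nu(C)^2$. This is the Prékopa–Leindler inequality (Prékopa, 1973).

The second fact serves only for the following lemma, proved in Appendix A.

**Lemma 1.** *Every log-concave probability density $\nu$ on $\mathbb R^p$ satisfies $\mu_4(\nu)\le162\,\mu_2(\nu)^2$.*

**The coupling.** Let $X$ solve (3). Let $Y$ solve the same equation, with the same $W$, but with a constant penalty $a\ge0$ and initial law $\pi_a$. Thus $Y_u\sim\pi_a$ at all times. We always start $(X,Y)$ from an optimal coupling of the two initial laws, independent of the noise.

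The noise cancels in $D=X-Y$, so $D$ has continuously differentiable paths, with
$$
\dot D=-\big(\nabla f(X)-\nabla f(Y)\big)-bD-(b-a)Y.
$$
Since $\langle\nabla f(X)-\nabla f(Y),D\rangle\ge m|D|^2$, we obtain
$$
\frac{d}{du}|D|^2\le-2(m+b)|D|^2-2(b-a)\langle D,Y\rangle. \tag{4}
$$

**Step 1: the distance between two penalized targets.** Let $b>a$ be constant and $X_0\sim\pi_b$, so that both processes are stationary. The identity $-2\langle D,Y\rangle=|D|^2+|Y|^2-|X|^2$ turns (4) into
$$
\frac{d}{du}|D|^2\le-(2m+a+b)|D|^2+(b-a)\big(|Y|^2-|X|^2\big).
$$
Integrate over $[0,1]$ and take expectations. Every pair $(X_u,Y_u)$ is a coupling of $\pi_b$ and $\pi_a$, so $\mathbf E|D_u|^2\ge W_2^2(\pi_a,\pi_b)=\mathbf E|D_0|^2$. In particular, the left-hand side is nonnegative, and we get
$$
(2m+a+b)\,W_2^2(\pi_a,\pi_b)\le(b-a)\big(\mu_2(\pi_a)-\mu_2(\pi_b)\big). \tag{5}
$$
This already shows that $a\mapsto\mu_2(\pi_a)$ is non-increasing.

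To bound the right-hand side of (5), put $R=|Y_0|^2$ and $\delta=(b-a)/2$. Since $1-\delta R\le e^{-\delta R}\le1$, Lemma 1 gives
$$
\mu_2(\pi_b)=\frac{\mathbf E[Re^{-\delta R}]}{\mathbf E[e^{-\delta R}]}\ge\mathbf E[R]-\delta\,\mathbf E[R^2]\ge\mu_2(\pi_a)-81(b-a)\,\mu_2(\pi_a)^2 .
$$
Inserting this in (5) and setting $\kappa(b)=9\mu_2/\sqrt{m+b}$, we find, for $0\le a\le b$ with $m+b>0$,
$$
\mu_2(\pi_a)\le\mu_2\qquad\text{and}\qquad W_2(\pi_a,\pi_b)\le\kappa(b)\,(b-a). \tag{6}
$$

**Step 2: following the moving target.** Fix $t>0$ and put $\phi(s)=e^{\beta(s)}W_2(\nu_s,\pi_{\alpha(s)})$. For $0\le r<s\le t$, run the coupling on $[r,s]$ with $b=\alpha$, $a=\alpha(s)$ and $X_r\sim\nu_r$. Then $X_s\sim\nu_s$.

Write $\Delta=\alpha(r)-\alpha(s)$, so that $0\le b(u)-a\le\Delta$ on $[r,s]$. As $\beta'=m+b$, inequality (4) shows that $G_u=e^{\beta(u)}D_u$ satisfies
$$
\frac{d}{du}|G_u|^2\le2\Delta\,e^{\beta(t)}\,|Y_u|\,|G_u|.
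$$
Differentiating $(|G_u|^2+\varepsilon)^{1/2}$, integrating and letting $\varepsilon\to0$ gives
$$
|G_s|\le|G_r|+\Delta\,e^{\beta(t)}\int_r^s|Y_u|\,du.
$$
Now take $L^2$ norms, and then use the triangle inequality for $W_2$. By (6),
$$
\begin{aligned}
\phi(s)&\le e^{\beta(r)}W_2(\nu_r,\pi_{\alpha(s)})+\sqrt{\mu_2}\,e^{\beta(t)}(s-r)\Delta\\
&\le\phi(r)+e^{\beta(r)}\kappa(\alpha(r))\,\Delta+\sqrt{\mu_2}\,e^{\beta(t)}(s-r)\Delta .
\end{aligned}
$$
A monotone, everywhere differentiable function is the integral of its derivative (Rudin, 1987, Theorem 7.21), so $\Delta=\int_r^s|\alpha'(u)|\,du$. Moreover, $u\mapsto e^{\beta(u)}\kappa(\alpha(u))$ is non-decreasing. Hence
$$
\phi(s)\le\phi(r)+\int_r^se^{\beta(u)}\kappa(\alpha(u))\,|\alpha'(u)|\,du+\sqrt{\mu_2}\,e^{\beta(t)}(s-r)\big(\alpha(r)-\alpha(s)\big).
$$

Apply this to $n$ consecutive intervals of length $t/n$. The last terms add up to at most $\sqrt{\mu_2}\,e^{\beta(t)}\alpha(0)\,t/n$, which tends to zero as $n\to\infty$. Also $\phi(0)=\sqrt{\mu_2(\pi_{\alpha(0)})}\le\sqrt{\mu_2}$, because $L_0=0$. Therefore
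$$
\phi(t)\le\sqrt{\mu_2}+\int_0^te^{\beta(u)}\kappa(\alpha(u))\,|\alpha'(u)|\,du .
$$
Finally, the triangle inequality and (6) give
$$
W_2(\nu_t,\pi)\le e^{-\beta(t)}\phi(t)+\kappa(\alpha(t))\,\alpha(t).
$$
The last two displays together are (1). ∎

**Proof of Proposition 1.** Delete the noise in (3), and replace $\pi_a$ by the Dirac mass at $x_a$, which is invariant for the flow with constant penalty $a$. Inequality (4) and the derivation of (5) are unchanged, and (5) gives $|x_a|\le|x_*|$. Together with (2), this yields (6) with $\mu_2=|x_*|^2$ and $\kappa(b)=\mathsf D|x_*|b^{-\mathsf q}$. Step 2 uses only (4), (6) and the fact that $\kappa$ is non-increasing. Its last two displays give the claim. ∎

## Appendix A. Proof of Lemma 1

Let $\xi,\xi'$ be independent with law $\nu$, and put $S(r)=\mathbf P(|\xi|>r)$. If $|x|>3r$ and $|y|\le r$, then $|x+y|/2>r$. So (F2) gives $S(3r)\big(1-S(r)\big)\le S(r)^2$. Since $S(3r)\le S(r)$, it follows that
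$$
\mathbf P(|\xi|/3>r)=S(3r)\le2S(r)^2=2\,\mathbf P\big(\min(|\xi|,|\xi'|)>r\big).
$$
Integrating against $4r^3\,dr$ over $(0,\infty)$, we obtain
$$
\frac{\mu_4(\nu)}{81}\le2\,\mathbf E\big[\min(|\xi|,|\xi'|)^4\big]\le2\,\mathbf E\big[|\xi|^2|\xi'|^2\big]=2\,\mu_2(\nu)^2 .
$$
This proves the lemma. ∎
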